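\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\nr}{\operatorname{nr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\epsilon}

\numberwithin{equation}{section}

\title[The variance of rational points on the sphere]{A short proof of the
variance estimate for rational points on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burrin and Gr\"obner proved that the number of rational points of height $n$ in
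a random spherical cap has variance at most $O(n^\eps)$ times its mean. We give
a short proof, with an explicit constant and for arbitrary measurable sets in
place of caps. An elementary count of Hurwitz quaternions replaces the forms of
half-integral weight, the Shimura correspondence, and the Eichler commutation
relation. The only deep input is Deligne's bound for a fixed cusp form of
integral weight.
\end{abstract}

\maketitle

\section{Introduction}

A natural test of whether a finite subset of the sphere looks random is to count
its points in a randomly placed cap. For independent uniform points, the
variance of this count is at most its mean. Bourgain, Rudnick, and Sarnak
\cite{BRS} showed that the projected integer solutions of $x^2+y^2+z^2=N$ pass
the test up to a factor $N^\eps$, for squarefree $N\not\equiv7\pmod 8$ and
under the Lindel\"of Hypothesis for $\mathrm{GL}(2)$ $L$-functions.

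When $N=n^2$, the primitive solutions project to the rational points of height
$n$,
\[
\Omega_n=\{v/n : v\in\Z^3 \text{ primitive},\ |v|=n\}\subset S^2 .
\]
There are none for even $n$. For odd $n$, Burrin and Gr\"obner obtained the
variance estimate with no hypothesis. Write $\mu$ for the rotation-invariant
probability measure on $S^2$ and $C_R(\alpha)=\{x\in S^2:|x-\alpha|<R\}$.

\begin{thm}[{\cite[Theorem 1.2]{BG}}]\label{thm:BG}
For every $\eps>0$, all odd $n$, and all $R>0$,
\[
\int_{S^2}\bigl(|\Omega_n\cap C_R(\alpha)|-|\Omega_n|\mu(C_R)\bigr)^2
\,d\mu(\alpha)\ll_\eps n^\eps\,|\Omega_n|\,\mu(C_R).
\]
\end{thm}

The purpose of this note is to give a simpler proof. It yields the following
form of the theorem, where $d(n)$ is the number of divisors of $n$ and $d\rho$
is the Haar probability measure.

\begin{thm}\label{thm:main}
For all odd $n$ and all measurable $A\subset S^2$,
\[
\int_{\SO(3)}\bigl(|\Omega_n\cap\rho A|-|\Omega_n|\mu(A)\bigr)^2\,d\rho
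\le 6\,d(n)^5\,|\Omega_n|\,\mu(A)\bigl(1-\mu(A)\bigr).
\]
\end{thm}

Theorem~\ref{thm:BG} is the case of a cap, since the center of a randomly
rotated cap is distributed according to $\mu$, and $d(n)\ll_\eps n^\eps$.

The proof in \cite{BG}, like Duke's earlier proof that $\Omega_n$
equidistributes \cite{Duke}, reads the Weyl sums of $\Omega_n$ off ternary theta
series. These have half-integral weight, and Deligne's bound reaches them
through the Shimura correspondence. To make the estimate uniform in the degree,
Burrin and Gr\"obner choose a simultaneous Hecke eigenbasis of spherical
harmonics, prove the Eichler commutation relation by counting $p$-neighbors of a
ternary lattice, and apply Kohnen's theory of the plus space. They then sum over
the basis with the pre-trace formula.

None of these steps is needed if one first parametrizes the points. As $q$ runs
over the Hurwitz quaternions of norm $n$, the point $qiq^{-1}$ runs over the
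rational points of height dividing $n$, with a multiplicity that depends only on
the height (Proposition~\ref{prop:fibers}). By Dirichlet inversion, the counting
error in Theorem~\ref{thm:main} is therefore a linear combination of Hecke
operators $T_m$, $m\mid n$, applied to one function. The theorem follows from
the triangle inequality and the bound $\|T_m\|\le d(m)\sqrt m$ on functions of
mean zero, which we prove rather than quote. The same short lemma on divisors of
quaternions gives both the multiplicities and the Hecke relations.

The arithmetic facts that we do quote are the Euclidean algorithm for Hurwitz
quaternions, Jacobi's formulas for two and four squares, the modularity of theta
series in four variables, and Deligne's bound. Some input of the last kind is
necessary, because Theorem~\ref{thm:BG} implies a case of it
(Remark~\ref{rmk:necessary}).

\subsection{Equidistribution and mini-squares}

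The proof of Theorem~\ref{thm:main} occupies
Sections~\ref{sec:quaternions}--\ref{sec:proof}. In Section~\ref{sec:applications}
we check that the following results of
\cite[Corollary 1.3, Theorems 1.4, 1.5, 1.12]{BG} can be deduced from its
statement alone, so that they also become independent of half-integral weight.
Let $\mu_n$ be the uniform probability measure on $\Omega_n$, and put
\[
E_R(\alpha)=\frac{\mu_n(C_R(\alpha))}{\mu(C_R)}-1 .
\]

\begin{coro}\label{coro:applications}
Fix $\delta>0$ and let $n\to\infty$ through odd integers.
\begin{enumerate}
\item[(a)] For $\alpha$ outside a set of measure $o(n^{-\delta})$, we have
$E_R(\alpha)\to0$ uniformly in $R\gg n^{-1/2+\delta}$.
\item[(b)] We have $E_R(\alpha)\to0$ uniformly in $\alpha\in S^2$ and
$R\gg n^{-1/4+\delta}$.
\item[(c)] The Wasserstein distance
$\sup_{\mathrm{Lip}(f)\le1}|\int f\,d(\mu_n-\mu)|$ is at most $n^{-1/2+o(1)}$.
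\item[(d)] The equation $x^2+y^2+z^2=n^2$ has a primitive solution with
$|z|\le n^{2/3+o(1)}$.
\end{enumerate}
\end{coro}

We do not treat the conditional or the higher-dimensional results of \cite{BG}.

\subsection{Earlier work}

The ingredients of the proof are old. Lemma~\ref{lm:divisor} belongs to the
factorization theory of Lipschitz and Hurwitz \cite{Hurwitz,Pall}. That every
point of $\Omega_m$ has the form $aia^{-1}$ with $a$ of norm $m$ is the
classical parametrization of Pythagorean quadruples \cite{Carmichael}. We derive
it by the conjugation argument of Goswick, Kiss, Moussong, and Sim\'anyi
\cite[Lemma 4.1, Theorem 4.2]{GKMS}; see also \cite{Pall}. The bound for $T_m$,
and the method of deducing it from theta series, are due to Lubotzky, Phillips,
and Sarnak \cite{LPS1,LPS2}; see also \cite{CdV}. Its use to bound the variance
of a Hecke orbit is standard \cite{LPS1,Sarnak}, \cite[\S3.1]{PS}.

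The covering consequences of Theorem~\ref{thm:BG} were anticipated by Sarnak
\cite{Sarnak}, as noted in \cite{BG}. The introduction of \cite{BRS} announces,
for a sequel, the variance estimate at levels with a fixed squarefree part. The
contribution of this note is the reduction of Theorem~\ref{thm:BG} to the
operator bound through the exact identity \eqref{eq:key}, which we have not seen
used for this purpose.

\section{Hurwitz Quaternions and Rational Points}\label{sec:quaternions}

\subsection{Classical facts}

For a Hamilton quaternion $q$, write $\nr(q)=q\bar q$ and $\tr(q)=q+\bar q$. We
identify $\R^3$ with the pure quaternions $\R i+\R j+\R k$. Each $q\neq0$ acts
on $\R^3$ by the rotation $x\mapsto qxq^{-1}$, and this maps the group $S^3$ of
quaternions of norm $1$ onto $\SO(3)$.

Let $\omega=(1+i+j+k)/2$, let $\cO=\Z\omega+\Z i+\Z j+\Z k$ be the Hurwitz
order, and let $\cO(n)$ be the set of its elements of norm $n$. The ring $\cO$
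is stable under $q\mapsto\bar q$, and its elements have integral norm and trace.
We have $\cO\cap\R=\Z$ and $\cO\cap\R^3=\Z^3$, and the unit group is $\cO(1)$.
By the Euclidean algorithm, every right ideal of $\cO$ has the form $a\cO$
\cite[Chapter XX]{HW}.

Let $\chi$ be the nontrivial character modulo $4$. Jacobi's formulas
\cite[\S16.9, \S20.12]{HW} give
\begin{equation}\label{eq:Jacobi}
r_2(n)\coloneqq|\{z\in\Z[i]:|z|^2=n\}|=4\sum_{m\mid n}\chi(m),
\qquad |\cO(n)|=24\sum_{m\mid n}m
\end{equation}
for odd $n$. The second is the count of representations of $4n$ by four squares.

\begin{lm}\label{lm:divisor}
Let $q\in\cO$ and let $m\ge1$ divide $\nr(q)$. Suppose that $q\notin p\cO$ for
every prime $p\mid m$. Then $q\in a\cO$ for some $a\in\cO(m)$, and $a$ is unique
up to right multiplication by the $24$ units.
\end{lm}

\begin{proof}
Write $q\cO+m\cO=a\cO$, with $a=qs+mt$ and $m=ac$ for some $s,t,c\in\cO$. Then
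\[
\nr(a)=\nr(q)\nr(s)+m\tr(qs\bar t)+m^2\nr(t)=me
\]
for an integer $e\ge1$. From $a\bar a=me=ace$ we get $\bar a=ec$. Thus $a$ lies
in $e\cO$, hence so do $q$ and $m$, and the hypothesis forces $e=1$.

If also $q\in a'\cO$ with $a'\in\cO(m)$, then $a'\cO$ contains $q$ and
$m=a'\overline{a'}$, so it contains $a$. Hence $a=a'u$ with $u\in\cO(1)$.
\end{proof}

\subsection{The quaternions above a rational point}

If $q\in\cO(n)$, then $n\cdot qiq^{-1}=qi\bar q$ lies in $\cO\cap\R^3=\Z^3$.
Therefore
\begin{equation}\label{eq:height}
qiq^{-1}\text{ is a rational point of $S^2$ whose height divides }\nr(q).
\end{equation}

\begin{prop}\label{prop:fibers}
Let $n$ be odd, $m\mid n$, and $x\in\Omega_m$. Then exactly $r_2(n/m)$ elements
$q\in\cO(n)$ satisfy $qiq^{-1}=x$.
\end{prop}

\begin{proof}
We first find one solution of norm $m$. The vector $v=mx$ is primitive and has
norm $m^2$, so Lemma~\ref{lm:divisor} gives $v=ab$ with $a,b\in\cO(m)$. Since
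also $v=-\bar v=\bar b(-\bar a)$, uniqueness gives $\bar b=au$ for a unit $u$.
Thus $v=a\bar u\bar a$, that is, $x=a\bar ua^{-1}$. The unit $\bar u=a^{-1}xa$
is pure, so it is one of $\pm i,\pm j,\pm k$. These six elements are conjugate
under units, because conjugation by $\omega$ permutes $i,j,k$ cyclically and
$jij^{-1}=-i$. After multiplying $a$ on the right by a unit, we have
$x=aia^{-1}$.

The real quaternions $q\ne0$ with $qiq^{-1}=x$ are now the products $az$ with
$z\neq0$ in the centralizer $\R+\R i$ of $i$. Suppose that $az\in\cO$, and let
$z'$ be a Gaussian integer nearest to $z$. Then $a(z-z')\in\cO$ has norm at most
$m/2$. If it were nonzero, it would conjugate $i$ to $x$, contradicting
\eqref{eq:height}. Hence $az\in\cO$ if and only if $z\in\Z[i]$. As
$\nr(az)=m|z|^2$, the count follows.
\end{proof}

\subsection{Hecke operators on \texorpdfstring{$S^3$}{S3}}

Give $S^3$ its Haar probability measure; all functions on it will be
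real-valued. For odd $n$, define
\[
T_nF(g)=\frac1{24}\sum_{q\in\cO(n)}F\Bigl(\frac{gq}{\sqrt n}\Bigr),
\qquad g\in S^3 .
\]
The set $\cO(n)/\sqrt n$ is stable under inversion, so $T_n$ is self-adjoint on
$L^2(S^3)$. It is stable under multiplication by units, so $T_1T_n=T_n$. Since
$T_1$ is an average of translations, $\|T_1\|\le1$.

\begin{lm}\label{lm:Hecke}
For odd $n$ and odd primes $p$ we have $T_pT_n=T_{pn}+pT_{n/p}$, where
$T_{n/p}=0$ if $p\nmid n$.
\end{lm}

\begin{proof}
We have $T_pT_nF(g)=24^{-2}\sum_{a\in\cO(p),\,b\in\cO(n)}F(gab/\sqrt{pn})$, so
we count the factorizations $q=ab$ of a given $q\in\cO(pn)$. If $q\notin p\cO$,
there are $24$ by Lemma~\ref{lm:divisor}. Otherwise $q=pq'$ with
$q'\in\cO(n/p)$. Then $q=a(\bar aq')$ for every $a\in\cO(p)$, and there are
$24+24p$ by \eqref{eq:Jacobi}.
\end{proof}

\section{Theta Series and the Norm of Hecke Operators}\label{sec:theta}

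\subsection{Input from modular forms}

We use two published theorems.
\begin{itemize}
\item (Hecke, Schoeneberg \cite{Schoeneberg}; see \cite[Chapter 10]{Iwaniec}.)
If $H$ is a homogeneous harmonic polynomial of degree $\nu\ge1$ on $\R^4$, then
$\Theta_H(\tau)=\sum_{q\in\cO}H(q)e^{2\pi i\nr(q)\tau}$ is a holomorphic cusp
form, possibly zero, of weight $\nu+2$ for $\Gamma_0(2)$.
\item (Deligne \cite[Th\'eor\`eme 8.2]{Deligne}.) For $n$ coprime to $N$, the
$n$-th Fourier coefficient of a holomorphic cusp form of integral weight
$\kappa\ge2$ for $\Gamma_0(N)$ is $O(n^{(\kappa-1)/2+\eps})$, with a constant
depending on the form and on $\eps$.
\end{itemize}
Together they give $\sum_{q\in\cO(n)}H(q/\sqrt n)\ll_{H,\eps}n^{1/2+\eps}$ for
odd $n$. A polynomial with mean zero on $S^3$ agrees there with a finite sum of
such $H$ \cite[Chapter IV, \S2]{SW}. Applying this to $q\mapsto F(gq)$, we obtain
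\begin{equation}\label{eq:soft}
T_nF(g)\ll_{F,g,\eps}n^{1/2+\eps}\qquad(n\text{ odd})
\end{equation}
for every polynomial $F$ with mean zero on $S^3$ and every $g\in S^3$.

\subsection{A uniform bound}

We need no information about the constant in \eqref{eq:soft}, because it
disappears on letting $n$ run through the powers of a prime.

\begin{prop}[Lubotzky--Phillips--Sarnak]\label{prop:norm}
If $n$ is odd and $F\in L^2(S^3)$ has mean zero, then
$\|T_nF\|_2\le d(n)\sqrt n\,\|F\|_2$.
\end{prop}

\begin{proof}
Polynomials are dense in $L^2(S^3)$. It therefore suffices to bound $T_n$ on the
space $V$ of mean-zero functions on $S^3$ given by polynomials of degree at most
$D$, for each $D$. This space is finite-dimensional and stable under every
$T_m$.

Fix an odd prime $p$. Define polynomials by $U_0=1$, $U_1=X$, and
$U_{\ell+1}=XU_\ell-pU_{\ell-1}$. By Lemma~\ref{lm:Hecke},
\begin{equation}\label{eq:recursion}
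T_{p^\ell m}=U_\ell(T_p)\,T_m\qquad(m\text{ odd},\ p\nmid m).
\end{equation}
Let $F\in V$ be an eigenfunction of $T_p$ with eigenvalue $\lambda$, and let
$\beta,\gamma$ be the roots of $X^2-\lambda X+p$, with $|\beta|\ge|\gamma|$.
Solving the recursion gives
\[
U_\ell(\lambda)=\beta^\ell+\beta^{\ell-1}\gamma+\dots+\gamma^\ell .
\]
Suppose that $|\beta|>\sqrt p$. Then $|\gamma|<|\beta|$, so $\lambda\ne0$, and
$F=\lambda^{-1}T_pF$ is fixed by $T_1$. At a point $g$ with $F(g)\ne0$,
\eqref{eq:recursion} gives
\[
T_{p^\ell}F(g)=\frac{\beta^{\ell+1}-\gamma^{\ell+1}}{\beta-\gamma}\,F(g).
\]
This grows like $|\beta|^\ell$, contradicting \eqref{eq:soft} for small $\eps$.
Hence $|\beta|=|\gamma|=\sqrt p$ and $|U_\ell(\lambda)|\le(\ell+1)p^{\ell/2}$.

Since $T_p$ is self-adjoint, $U_\ell(T_p)$ has norm at most $(\ell+1)p^{\ell/2}$
on $V$. Now apply \eqref{eq:recursion} to each prime factor of $n$ in turn, and
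use $\|T_1\|\le1$.
\end{proof}

\section{From Hecke operators to the variance: proof of
Theorem~\ref{thm:main}}\label{sec:proof}

Given a function $f$ on $S^2$, define functions on $S^3$ by
\[
F(g)=f(gig^{-1}),\qquad W_n(g)=\sum_{x\in\Omega_n}f(gxg^{-1}).
\]
By \eqref{eq:height} and Proposition~\ref{prop:fibers}, for odd $n$,
\begin{equation}\label{eq:orbit}
24\,T_nF(g)=\sum_{q\in\cO(n)}f\bigl(g(qiq^{-1})g^{-1}\bigr)
=\sum_{m\mid n}r_2(n/m)\,W_m(g).
\end{equation}
By \eqref{eq:Jacobi}, the Dirichlet inverse of $r_2/4$ is the multiplicative
function $w$ with Dirichlet series $1/(\zeta(s)L(s,\chi))$. Explicitly,
$w(p)=-1-\chi(p)$, $w(p^2)=\chi(p)$, and $w(p^\ell)=0$ for $\ell\ge3$. Inverting
\eqref{eq:orbit}, we get
\begin{equation}\label{eq:key}
W_n=6\sum_{m\mid n}w(n/m)\,T_mF .
\end{equation}

First take $f=1$. Then $T_mF$ is the sum of the divisors of $m$, so
$|\Omega_n|/6$ is the $n$-th coefficient of $\zeta(s-1)/L(s,\chi)$. This
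recovers the classical formula
\begin{equation}\label{eq:size}
|\Omega_n|=6n\prod_{p\mid n}\Bigl(1-\frac{\chi(p)}p\Bigr)\ge\frac{6n}{d(n)} .
\end{equation}

Now take $f=\mathbf 1_A-\mu(A)$. Then $F$ has mean zero and
$\|F\|_2^2=\mu(A)(1-\mu(A))$. Moreover
$W_n(g)=|\Omega_n\cap g^{-1}Ag|-|\Omega_n|\mu(A)$, so the integral in
Theorem~\ref{thm:main} is $\|W_n\|_2^2$. By \eqref{eq:key} and
Proposition~\ref{prop:norm},
\[
\|W_n\|_2\le6\sqrt n\,\|F\|_2\sum_{m\mid n}|w(n/m)|\,d(m)
\le6\sqrt n\,d(n)^2\,\|F\|_2 .
\]
Here we used that the sum over $m$ is multiplicative in $n$, and that for
$n=p^\ell$ with $\ell\ge1$ it is at most
$(\ell+1)+2\ell+(\ell-1)=4\ell\le(\ell+1)^2$. Squaring, and using
$6n\le d(n)|\Omega_n|$ from \eqref{eq:size}, proves Theorem~\ref{thm:main}, and
with it Theorem~\ref{thm:BG}. \qed

\section{Equidistribution and Diophantine applications}\label{sec:applications}

The deductions in this section are of a standard kind; compare
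\cite{BRS,HR,BG}. Put $\eta_n=d(n)^3n^{-1/2}=n^{-1/2+o(1)}$, and recall that
$\mu(C_R)=\min(R^2/4,1)$. Theorem~\ref{thm:main} and \eqref{eq:size} give
\begin{equation}\label{eq:normalized}
\int_{\SO(3)}\bigl(\mu_n(\rho A)-\mu(A)\bigr)^2d\rho\le\eta_n^2\,\mu(A),
\qquad \|E_R\|_2\le\frac{2\eta_n}R .
\end{equation}

\subsection{Almost every cap: proof of Corollary~\ref{coro:applications}(a)}

Let $\theta=1/\log n$. Cover the range $n^{-1/2+\delta}\ll R\le2$ by a geometric
progression of $O(\log^2n)$ radii with ratio $1+\theta$. By Chebyshev's
inequality and \eqref{eq:normalized}, we have $|E_R(\alpha)|\le\theta$ for all
of these radii, unless $\alpha$ lies in a set of measure at most
$n^{-2\delta+o(1)}$. Since $\mu_n(C_R(\alpha))$ is monotone in $R$, it follows
that $E_R(\alpha)\ll\theta$ for the intermediate radii as well.

\subsection{Every cap: proof of Corollary~\ref{coro:applications}(b)}

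Let $r=n^{-1/4}$ and $R\ge2r$. For $y\in C_r(\alpha)$ we have
$C_{R-r}(y)\subset C_R(\alpha)\subset C_{R+r}(y)$, and the areas of these caps
agree up to a factor $1+O(r/R)$. By Cauchy--Schwarz and \eqref{eq:normalized},
the mean of $|E_{R\pm r}(y)|$ over $y\in C_r(\alpha)$ is $O(\eta_n/(rR))$.
Averaging over $y$ gives
\[
E_R(\alpha)\ll\frac rR+\frac{\eta_n}{rR}\ll\frac{d(n)^3}{n^{1/4}R}.
\]

\subsection{Lipschitz functions: proof of Corollary~\ref{coro:applications}(c)}

For bounded measurable $h$, let $M_Rh(x)$ be the mean of $h$ on $C_R(x)$. By
Fubini's theorem and \eqref{eq:normalized},
\begin{equation}\label{eq:smoothing}
\int M_Rh\,d(\mu_n-\mu)=\int hE_R\,d\mu\ll\frac{\eta_n}R\|h\|_\infty .
\end{equation}
The operators $M_R$ commute, because $\mu(C_R(x)\cap C_{R'}(y))$ is symmetric in
$x$ and $y$. So if $f$ is $1$-Lipschitz, then
\[
M_R^2f-M_{2R}^2f=(M_R+M_{2R})h,\qquad h=M_Rf-M_{2R}f=O(R),
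\]
and the left side has integral $O(\eta_n)$ against $\mu_n-\mu$. Sum over
$R=1,\frac12,\dots,2^{-J}$, where $2^{-J}\asymp1/n$. Since $M_2^2f$ is constant
and $M_{2^{-J}}^2f=f+O(1/n)$, we obtain
$\int f\,d(\mu_n-\mu)\ll\eta_n\log(2n)$.

\subsection{Mini-squares: proof of Corollary~\ref{coro:applications}(d)}

Let $2t$ be the minimum of $|x_3|$ over $x\in\Omega_n$; we may assume $t>0$. The
band $A=\{x\in S^2:|x_3|<t\}$ has measure $t$. If $\rho$ moves the pole
$(0,0,1)$ by less than $t$, then $\rho A$ misses $\Omega_n$. Such rotations have
measure $t^2/4$, so \eqref{eq:normalized} gives $t^4/4\le\eta_n^2t$. Hence some
primitive solution has $|z|=2tn\ll d(n)^2n^{2/3}$. \qed

\begin{rmk}\label{rmk:necessary}
Theorem~\ref{thm:BG} contains a case of Deligne's bound. The function
$P(x)=x_1^4+x_2^4+x_3^4-\frac35$ is a spherical harmonic of degree $4$, so
$M_RP$ is a nonzero multiple of $P$ for small fixed $R$. By the identity in
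\eqref{eq:smoothing}, Theorem~\ref{thm:BG} implies
$\sum_{x\in\Omega_n}P(x)\ll_\eps n^{1/2+\eps}$. By \eqref{eq:orbit}, the same
bound then holds for $\sum_{q\in\cO(n)}P(qiq^{-1})$. Now
$H(q)=\nr(q)^4P(qiq^{-1})$ is a homogeneous harmonic polynomial of degree $8$,
since on $S^3$ it is a matrix coefficient of the irreducible representation of
dimension $9$. We have thus obtained the Ramanujan--Petersson bound, at odd
indices, for the cusp form $\Theta_H$ of weight $10$. This form is nonzero, as
its first coefficient is $48/5$.
\end{rmk}

\end{document}
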